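\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Finite orbits on surfaces in positive characteristic]{Finite orbits and common periodic points of surface automorphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

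\begin{abstract}
Cantat and Dujardin proved that if a non-elementary group of automorphisms of a projective surface over a number field contains a parabolic element and has Zariski dense finite orbits, then it comes from an abelian surface. This fails in positive characteristic, since over a finite field every orbit is finite. We classify such groups over every algebraically closed field of characteristic $p$. They come either from the square of an elliptic curve or, up to a purely inseparable map, from $\overline{\mathbb F}_p$. The complex dynamics used in characteristic zero is replaced by the ramification of $p$-division points along supersingular fibers. Using the arithmetic Hodge Index Theorem over function fields, we also classify the pairs of positive entropy automorphisms with Zariski dense common periodic points, provided that the group they generate contains a parabolic element.
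\end{abstract}

\maketitle

\section{Introduction}

A single automorphism of positive entropy of a projective surface has many periodic points. For a large group of automorphisms, having a finite orbit is an overdetermined condition, and one expects such orbits to be rare. The standard exception is a group of linear automorphisms of an abelian surface, under which every torsion point has a finite orbit. Cantat and Dujardin \cite[Theorem B]{CD1} proved that over a number field, for non-elementary groups containing a parabolic element, these examples and their quotients are the only ones with Zariski dense finite orbits. Their proof uses the classification of invariant measures on the complex points. Corvaja, Tsimerman and Zannier \cite{CTZ} approached finite orbits through the torsion values of sections of two elliptic fibrations. This ties the problem to the relative Manin--Mumford conjecture, proved in characteristic zero by Gao and Habegger \cite{GH}.

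All of these arguments use complex analysis, and in characteristic $p$ the answer itself is different. Here we determine it, for every $p$ and with no restriction on the ground field.

Let $\K$ be an algebraically closed field of characteristic $p>0$, let $\F\subset\K$ be the algebraic closure of the prime field, and let $X$ be a smooth projective surface over $\K$. An automorphism $f$ of $X$ is \emph{loxodromic}, or of positive entropy, if $f^*$ has spectral radius greater than one on $\NS(X)_\R$. It is \emph{parabolic} if it preserves a fibration in curves of arithmetic genus one and the powers of $f^*$ are unbounded. (The fibration is automatic when these powers are unbounded and $f$ is not loxodromic, by results going back to Gizatullin \cite{Giz}.) A group containing a parabolic element is non-elementary exactly when it also contains a loxodromic one.

\begin{theorem}\label{main}
Let $\Gamma\subset\Aut(X)$ contain a loxodromic and a parabolic element. If the points with finite $\Gamma$-orbit are Zariski dense, then one of the following holds.
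\begin{enumerate}
\item There are an elliptic curve $E_0$ over $\K$ with $j(E_0)\notin\F$, an abelian surface $A$ isogenous to $E_0^2$, and a birational map from $X$ to $A$ or to $A/\{\pm1\}$, under which each element of $\Gamma$ is induced by a group automorphism of $A$ followed by a torsion translation.
\item There are a normal projective surface $X_0$ over $\F$, an action of $\Gamma$ on $X_0$ by $\F$-automorphisms, and a $\Gamma$-equivariant, dominant, purely inseparable rational map $X\dashrightarrow X_{0,\K}$.
\end{enumerate}
Conversely, if $\Gamma$ is finitely generated and (1) or (2) holds, then the finite orbits are Zariski dense.
\end{theorem}

In all other cases there are therefore only finitely many finite orbits outside a finite union of curves with finite orbit. The map in (2) cannot always be taken to be birational; see Section~\ref{future}.

\subsection{Common periodic points}
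Cantat and Dujardin \cite[Question 1.18]{CD2} ask for a classification of the pairs of positive entropy automorphisms of a projective surface with a Zariski dense set of common periodic points. The corresponding problem for affine surfaces was studied by Dujardin--Favre \cite{DF} and Abboud \cite{Abb}. A common periodic point of $f$ and $g$ has no obvious reason to have a finite orbit under $\langle f,g\rangle$. By comparing canonical heights, we nevertheless answer the characteristic $p$ form of the question whenever this group contains a parabolic element.

\begin{theorem}\label{pairs}
Let $f,g\in\Aut(X)$ be loxodromic, and suppose that $\Gamma=\langle f,g\rangle$ contains a parabolic element. Then the common periodic points of $f$ and $g$ are Zariski dense if and only if (1) or (2) of Theorem~\ref{main} holds.
\end{theorem}

For many K3 surfaces the classification takes a simpler form.

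\begin{cor}\label{k3}
Let $X$ be a K3 surface, and let $\Gamma\subset\Aut(X)$ be a finitely generated group which contains a loxodromic and a parabolic element and fixes no nonzero class in $\NS(X)_\R$. Then $\Gamma$ has infinitely many finite orbits if and only if $(X,\Gamma)$ can be defined over a finite field.
\end{cor}

The assumption that there is a parabolic element is the same as in \cite[Theorem B]{CD1}. We do not remove it.

\subsection{Outline of paper and sketch of methods}
Section~\ref{prelim} collects facts about automorphisms and heights. It also proves the local input of the paper: no compatible sequence of $p$-division points of a section of a non-isotrivial elliptic surface is fixed by inertia at a supersingular fiber. For torsion points this goes back to Igusa \cite{Igu}, and the invariants we use are those of $p$-descent, as in Voloch \cite{Vol}.

Theorem~\ref{main} is proved in Section~\ref{classification}. As in \cite{CD1,CTZ}, a point with finite orbit is a torsion parameter for every conjugate of the given fibration. The main case is that of non-constant $j$-invariant. Following an idea of Hrushovski \cite{Hru}, we record torsion by divisibility in a separably closed field $L$ which contains the function field of $X$. Two fibrations already determine which algebraic functions are $p^e$-th powers in $L$. Inertia along a supersingular fiber of a third fibration acts trivially on these two, and this forces the third $j$-invariant to be a $p^e$-th power for every $e$. The relations among the $j$-invariants are then defined over $\F$, which leads to case (2). A constant transcendental $j$-invariant leads to case (1), through the Manin--Mumford theorem.

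In Section~\ref{dynamics} we deduce Theorem~\ref{pairs}. The method, which combines equidistribution with the arithmetic Hodge Index Theorem, is modeled on the rigidity theorems for polarized endomorphisms of Yuan--Zhang \cite{YZ} and Carney \cite{Car}. Section~\ref{future} contains the proof of Corollary~\ref{k3}, examples, and the remaining question.

\section{Preliminaries}\label{prelim}

Fix a transcendence basis $(t_\alpha)$ of $\K$ over $\F$, and let $k_\alpha\subset\K$ be the algebraic closure of $\F(t_\beta:\beta\ne\alpha)$. Then $\K$ has transcendence degree one over each $k_\alpha$, and an element of $\K$ which lies in every $k_\alpha$ lies in $\F$. Curves on surfaces are irreducible unless stated otherwise.

\subsection{Automorphisms of surfaces}
Let $f$ be loxodromic, with spectral radius $\lambda$. By the Hodge Index Theorem, $\lambda^{\pm1}$ are simple eigenvalues of $f^*$ on $\NS(X)_\R$, and the others have absolute value one. The corresponding eigenvectors $D^\pm$ can be taken nef, and $D=D^++D^-$ satisfies $D^2>0$. We call a curve \emph{periodic} if its $\Gamma$-orbit is finite.

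\begin{lemma}\label{basic}
Suppose that $\Gamma\subset\Aut(X)$ contains $f$.
\begin{enumerate}
\item The periodic curves are orthogonal to $D$ and are finite in number. No nonzero nef class has a finite orbit.
\item Let $\widetilde\Gamma\to\Gamma$ be a surjection, and let $\widetilde\Gamma$ act on a normal projective surface $X'$. Suppose that an invariant irreducible surface $Z\subset X\times X'$ dominates both factors. Then $X'$ has no nonzero invariant nef class, and if finite orbits are dense in $X'$, they are dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class fixed by a power of $f$ is orthogonal to $D^\pm$, and $D^\perp$ is negative definite. This gives (1). If $N$ is a nonzero invariant nef class on $X'$, pulling it back to $Z$ and pushing it to $X$ gives another one, contrary to (1). Finally, $Z\to X'$ is finite outside a finite invariant subset of $X'$, so finite orbits outside this subset lift to $Z$.
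\end{proof}

\begin{lemma}\label{parabolic}
Let $g$ be parabolic, with invariant fibration $\pi:X\to B$, and suppose that $g$ acts on $B$ with finite order. Then the generic fiber is smooth, and a power $\tau$ of $g$ acts on it as translation by a point $\sigma\in E(\K(B))$ of its Jacobian $E$. The point $\sigma$ has positive N\'eron--Tate height, and $\sigma(b)$ is torsion for infinitely many $b\in B(\K)$.
\end{lemma}

\begin{proof}
We may assume that $g$ acts trivially on $B$. If $\pi$ were quasi-elliptic, $g$ would preserve the curve of cusps. Its sum with a large multiple of a fiber has positive square, so the powers of $g^*$ would be bounded. Thus the generic fiber is smooth, and a power of $g$ is a translation.

If $\sigma$ had height zero, then by the Lang--N\'eron theorem either $\sigma$ would be torsion, or a power of $\tau$ would become a constant translation of a product $E_0\times B'$ after a finite base change. In both cases the degrees of the iterates of $\tau$ would be bounded. So the height is positive.

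It follows that the intersection number of $\ell\sigma$ with the zero section of the N\'eron model tends to infinity with $\ell$. For a prime $\ell\ne p$, multiplication by $\ell$ is \'etale, so the contribution of the points where $\sigma$ itself vanishes does not depend on $\ell$. Hence for every large prime $\ell$, some $\sigma(b)$ has order $\ell$.
\end{proof}

\subsection{Sequences of $p$-division points}
Let $E$ be an ordinary elliptic curve over a field $R$ of characteristic $p$, and let $\sigma\in E(R)$. Define finite group schemes
\[G_e=\{(a,Q)\in\Z\times E: p^eQ=a\sigma\}\big/\,\Z\cdot(p^e,\sigma),\]
with transition maps $(a,Q)\mapsto(a,pQ)$, and put $T=\varprojlim G_e(\ol R)$. This is a free $\Z_p$-module of rank two with $T/p^eT=G_e(\ol R)$. There is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow T_pE\longrightarrow T\longrightarrow\Z_p\longrightarrow0,
\end{equation}
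and $\Aut(\ol R/R)$ acts on it, trivially on $\Z_p$. Write elements of $T$ as $y=(a_e,Q_e)_e$. If $L$ is an extension of $R$, with an embedding of $\ol R$ in $\ol L$, let $T(L)$ be the submodule of those $y$ for which every $Q_e$ lies in $E(L)$.

\begin{lemma}\label{kummer}\leavevmode
\begin{enumerate}
\item If $\sigma$ is torsion, then $G_e(R)$ has an element of order $p^e$.
\item If $T(L)\cap T_pE\ne0$, then $j(E)\in L^{p^e}$ for all $e$.
\item Let $M=R^{\sep}$ and $y\in T$. There are $w_e\in M^*$, with $w_{e+1}/w_e\in M^{p^e}$, such that for every field $L\supset M$ we have $y\in T(L)$ if and only if $w_e\in L^{p^e}$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $\sigma$ has order $n$, then the class of $(n,0)$ has order $p^e$. For (2), the group $E(L)$ contains a cyclic subgroup $C$ of order $p^e$. The dual of $E\to E/C$ is purely inseparable of degree $p^e$, so $j(E)=j(E/C)^{p^e}$.

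For (3), the identity components of the $G_e$ form the system $(\mu_{p^e})$ over $M$. The component of $G_e$ containing $(a_e,Q_e)$ is thus a $\mu_{p^e}$-torsor, given by an equation $z^{p^e}=w_e$. These torsors are compatible, and each has a single geometric point.
\end{proof}

\begin{lemma}\label{inertia}
Let $R=\K(B)$ for a smooth projective curve $B$. Suppose that $j(E)\notin\K$ and that $\sigma$ is not torsion.
\begin{enumerate}
\item We have $T(R^{\sep})=0$.
\item Let $s\in B(\K)$ be a point where $j(E)$ takes a supersingular value. Then no nonzero element of $T$ is fixed by an open subgroup of an inertia group at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{kummer}(2), the Galois stable module $T(R^\sep)$ injects into the quotient $\Z_p$ in \eqref{seq}. So its elements are Galois invariant, and for such an element $a_e\sigma\in p^eE(R)$ for all $e$. The group $E(R)$ is finitely generated, so $a_e\to0$ in $\Z_p$. This proves (1).

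Now let $y$ be fixed by an open subgroup of inertia. After multiplying $y$ by a unit, its image in $\Z_p$ is an integer $a$. Then $y=(a,Q_e)_e$ with $pQ_{e+1}=Q_e$ and $Q_0=a\sigma$. Choose a finite separable extension $R'$ of the completion of $R$ at $s$ whose absolute Galois group fixes $y$, and over which $E$ has good reduction. Each $Q_e$ is purely inseparable over $R'$.

Factor $[p^e]=V^eF^e$ into Frobenius and Verschiebung. As $V^e$ is \'etale on the generic fiber, $F^eQ_e$ is also separable over $R'$, hence rational. The residue field is algebraically closed, so there is $P_e\in E(R')$ with the same reduction as $Q_e$. Then $F^e(Q_e-P_e)$ is an $R'$-point of the formal group of $E^{(p^e)}$. Since the reduction is supersingular, the linear term of each $V$ on the formal groups lies in the maximal ideal. So $V$ raises the valuation of an $R'$-point by at least one. For $d\le e$, the point
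\[F^d\left(Q_d-p^{e-d}P_e\right)=V^{e-d}F^e(Q_e-P_e)\]
therefore has valuation greater than $e-d$. Letting $e\to\infty$ shows that $Q_d$ is a limit of points of $E(R')$, so $Q_d\in E(R')$. The extension $R'/R$ is separable, so $y\in T(R^\sep)$, and $y=0$ by (1).
\end{proof}

\subsection{Heights over function fields}\label{heights}
This subsection is needed only in Section~\ref{dynamics}. Let $K$ be the function field of a curve over an algebraically closed field, and let $X$ be a smooth projective surface over $K$. We use integrable adelic line bundles $\ol L$, their heights $h_{\ol L}$ and their intersection numbers, as in \cite{Zha,Car}. A \emph{model class} is one given by a line bundle on a projective model of $X$ over the curve.

We allow real coefficients. We say that $\ol L_n\to\ol L$ if $\ol L_n-\ol L=\sum_ia_{n,i}\ol E_i+\psi_n$, where the $\ol E_i$ are finitely many model classes, $a_{n,i}\to0$, and the $\psi_n$ are metrics on the trivial bundle which are supported on a fixed finite set of places and tend to zero uniformly. A limit of nef model classes is called \emph{nef}. Adding a suitable small ample model class turns it into a nef adelic $\Q$-line bundle in the usual sense. So intersection numbers extend to these classes by linearity, and inequalities extend by continuity.

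For a curve $Y=\operatorname{div}(s)$, where $s$ is a section of a model class $\ol N$, we have the induction formula \cite{CT}
\begin{equation}\label{induction}
\ol L\cdot\ol L'\cdot Y=\ol L\cdot\ol L'\cdot\ol N+\sum_v\int\log\|s\|_v\,c_1(\ol L)_v\,c_1(\ol L')_v.
\end{equation}

A sequence of points is \emph{generic} if every proper closed subset contains only finitely many of its terms. The next lemma is a form of Yuan's equidistribution theorem \cite{Yua}.

\begin{lemma}\label{equi}
Let $\ol L$ be nef with $L^2>0$, and let $(x_n)$ be a generic sequence in $X(\ol K)$ with $h_{\ol L}(x_n)\to0$. Then $h_{\ol N}(x_n)\to\ol L^2\cdot\ol N/L^2$ for every integrable $\ol N$.
\end{lemma}

\begin{proof}
If $\ol A,\ol B$ are nef and $\ol A^3>3\ol A^2\cdot\ol B$, then Siu's bigness criterion \cite[Theorem 2.2.15]{Laz}, applied on approximating models, gives $\liminf h_{\ol A-\ol B}(x_n)\ge0$. Write $\ol N=\ol N_1-\ol N_2$ with $\ol N_i$ nef, and take $\ol A=\ol L+\epsilon\ol N_1$ and $\ol B=\epsilon\ol N_2$. Then
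\[\ol A^3-3\ol A^2\cdot\ol B=\ol L^3+3\epsilon\,\ol L^2\cdot\ol N+O(\epsilon^2),\]
and $\ol L^3\ge0$. So $\ol L^2\cdot\ol N>0$ implies $\liminf h_{\ol N}(x_n)\ge0$. Apply this to $\pm\ol N$ plus real multiples of the class of a fiber of a model.
\end{proof}

\begin{lemma}\label{hodge}
Let $\ol N$ and $\ol L$ be integrable classes on a smooth projective curve $Y$ over $K$, with $\deg N=0$ and $\deg L>0$. If $\ol N^2=\ol N\cdot\ol L=0$, then $h_{\ol N}=0$ on $Y(\ol K)$.
\end{lemma}

\begin{proof}
The arithmetic Hodge Index Theorem over function fields \cite[Section 3]{Car} says that the intersection form is negative semidefinite on classes of degree zero. So $\ol N$ is orthogonal to all of these. It is orthogonal to $\ol L$ as well, hence to every class. In particular the measures $c_1(\ol N)_v$ vanish, and the induction formula on $Y$ shows that all heights vanish.
\end{proof}

\section{Proof of the classification}\label{classification}

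\subsection{Statement of results}
The converse part of Theorem~\ref{main} follows from Lemma~\ref{basic}(2). Indeed, in case (1) the lifts of a finitely generated group preserve $A[n]$ for all sufficiently divisible $n$, and in case (2) the group preserves $X_0(\F_q)$ for all sufficiently large finite fields $\F_q$, ordered by inclusion.

From now on, suppose that $\Gamma$ contains a loxodromic element $f$ and a parabolic element $g$, and that the set $\mathcal P$ of points with finite orbit is dense. Let $\pi:X\to B$ be the fibration of $g$. The automorphism induced by $g$ on $B$ has infinitely many periodic points, so it has finite order. Let $E$, $\sigma$ and $\tau$ be as in Lemma~\ref{parabolic}, and put $j=j(E)\in\K(B)$.

For $\gamma\in\Gamma$ put $\pi_\gamma=\pi\circ\gamma$. If $x\in\mathcal P$, then $\gamma(x)$ is periodic under $\tau$. Hence $\sigma(\pi_\gamma(x))$ is torsion for all $x\in\mathcal P$ outside finitely many fibers of $\pi_\gamma$. Two of these fibrations either have the same fibers, or define a generically finite map $X\to B\times B$. In the second case we call them \emph{transverse}. By Lemma~\ref{basic}(1), there are infinitely many pairwise transverse ones.

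Call a subfield $F\subset\K(X)$ a \emph{field of constants for $\Gamma$} if it is $\Gamma$-stable, contains $\F$, has transcendence degree two over $\F$, and contains two functions which are algebraically independent over $\K$. Theorem~\ref{main} follows from the next three results.

\begin{proposition}\label{constants}
If $j\notin\K$ or $j\in\F$, then there is a field of constants for $\Gamma$.
\end{proposition}

\begin{proposition}\label{descent}
If there is a field of constants for $\Gamma$, then (2) of Theorem~\ref{main} holds. Moreover, we can arrange that $\F(X_0)$ is algebraically closed in $\K(X)$ and that $X_{0,\K}$ has no periodic curve.
\end{proposition}

\begin{proposition}\label{abelian}
If $j\in\K\setminus\F$, then (1) of Theorem~\ref{main} holds.
\end{proposition}

Fix an algebraic closure $\Omega$ of $\K(X)$.

\subsection{Non-constant $j$-invariant}
Assume that $j\notin\K$, and fix $k=k_\alpha$. Consider finitely many of the fibrations $\pi_\gamma$. We write them as $\pi_i:X\to B_i$ and regard the $\K(B_i)$ as subfields of $\K(X)$. Let $\Omega_i\subset\Omega$ be their algebraic closures, and let $E_i,\sigma_i,j_i,T_i$ be the corresponding objects. Choose a function field $K\subset\K$ in one variable over $k$ over which all of these are defined, and a separating element $t$ of $K/k$.

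Choose an ultrafilter $\mathcal U$ on $\mathcal P$ which contains the intersection of $\mathcal P$ with every dense open set, and form the ultraproduct
\[L=\prod_{\mathcal U}K(x)^{\sep}.\]
This is a separably closed field. Evaluation at the points $x$ embeds $K(X)$ in $L$, and we extend this to an embedding $\Omega\subset\ol L$.

\begin{lemma}\label{ultra}
We have $K(X)\not\subset L^p$, and $T_i(L)\ne0$ for every $i$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be coordinates on an affine open subset of $X$, defined over $K$. The field $K(x)$ is not perfect, so one of $t,z_1(x),\dots,z_r(x)$ is not a $p$-th power in $K(x)^\sep$. The same choice works for $\mathcal U$-almost all $x$, which proves the first claim.

Fix $i$ and $e$. By Lemma~\ref{kummer}(1), for almost all $x$ the specialization of $G_e$ has a $K(x)$-point of order $p^e$. This means that there are $a\in\{0,\dots,p^e-1\}$ and a point $Q$ with $p^eQ=a\sigma_i$, such that either $p\nmid a$ or $p^{e-1}Q\ne(a/p)\sigma_i$. This condition passes to the ultraproduct. So the elements of order $p^e$ in $G_e(L)$ form an inverse system of nonempty finite sets, and its limit is nonempty.
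\end{proof}

\begin{lemma}\label{stable}
Suppose that $\pi_1$ and $\pi_2$ are transverse. Then every automorphism $\theta$ of $\Omega$ which fixes $\Omega_1$ and $\Omega_2$ pointwise preserves $\Omega\cap L$.
\end{lemma}

\begin{proof}
For $i=1,2$ put $M_i=K(B_i)^\sep$ and $\M_i=\K(B_i)^\sep$, so that $M_i\subset L$. If $z$ is a separating element of $K(B_i)/K$, then $\{t,z\}$ is a $p$-basis of $M_i$ and $\{z\}$ is a $p$-basis of $\M_i$. Consequently
\begin{equation}\label{roots}
M_i^{1/p^c}\cap\M_i=M_i\big(t^{1/p^c}\big)\qquad\text{for all }c\ge0.
\end{equation}

Choose a nonzero $y\in T_i(L)$, and let $w_e\in M_i^*$ be given by Lemma~\ref{kummer}(3). Then $w_e\in L^{p^e}$ for all $e$. By Lemma~\ref{inertia}(1) we have $y\notin T_i(\M_i)$, so there is a largest $c_i\ge0$ with $w_{c_i}\in\M_i^{p^{c_i}}$. For $e\ge1$ put
\[z_{i,e}=w_{e+c_i}^{1/p^{c_i}}.\]
This element lies in $\M_i$ but not in $\M_i^p$, and it lies in $L^{p^e}$.

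Let $c=\max(c_1,c_2)$, $u=t^{1/p^c}$ and $M_i'=M_i(u)$. By \eqref{roots}, $z_{i,e}\in M_i'$. It does not lie in $(M_i')^p(u)$, because this field is contained in $\M_i^p$. So $\{u,z_{i,e}\}$ is a $p$-basis of $M_i'$, and
\begin{equation}\label{generate}
M_i'=(M_i')^{p^e}(u,z_{i,e}).
\end{equation}

Let $N$ be the separable closure of $M_1'M_2'$ in $\Omega$. It is contained in the separably closed field $L'=L^{1/p^c}$. By transversality, $\Omega$ is purely inseparable over $N$. Put $C_e=N^{p^e}(z_{1,e},z_{2,e})$. Since $N=N^{p^e}M_1'M_2'$, equation \eqref{generate} gives
\[C_e\subset N\cap(L')^{p^e}\subset N=C_e(u).\]
The only intermediate fields of this simple purely inseparable extension are the fields $C_e(u^{p^a})$, and $\theta$ preserves each of them. So $\theta$ preserves $N\cap(L')^{p^e}$ for every $e$. Taking $p^e$-th roots and the union over $e$, it preserves $\Omega\cap L'$, and hence also $\Omega\cap L=(\Omega\cap L')^{p^c}$.
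\end{proof}

\begin{lemma}\label{power}
Let $s\in B_3(\K)$ be a point where $j_3$ is supersingular. Suppose that $\pi_1$ and $\pi_2$ are transverse, and that some component $C$ of $\pi_3^{-1}(s)$ dominates both $B_1$ and $B_2$. Then $j_3\in L^{p^e}$ for all $e$.
\end{lemma}

\begin{proof}
Extend $\ord_C$ to a valuation of $\Omega$, and let $I\subset\Aut(\Omega/\K(X))$ be its inertia group. For $i=1,2$ the valuation is trivial on $\Omega_i$. So this $I$-stable field injects into the residue field, and $I$ fixes it pointwise. By Lemma~\ref{stable}, $I$ preserves $\Omega\cap L$, and therefore the nonzero module $T_3(L)$.

The group $I$ acts on $\Omega_3$ through a closed subgroup of an inertia group at $s$, and this subgroup is open. Indeed, its fixed field in $\K(B_3)^\sep$ lies in the strict henselization of $\K(X)$ at $C$. So its ramification index over the henselization of $\K(B_3)$ at $s$ is at most the multiplicity of $C$ in the fiber. The residue field at $s$ is algebraically closed, so this also bounds its degree.

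If $T_3(L)$ met $T_pE_3$ trivially, it would inject into the quotient $\Z_p$ in \eqref{seq}, and $I$ would fix it pointwise. This contradicts Lemma~\ref{inertia}(2). The claim now follows from Lemma~\ref{kummer}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{constants} when $j\notin\K$]
Take three pairwise transverse fibrations $\pi_1,\pi_2,\pi_3$. Each $j_i$ is non-constant, so it takes a supersingular value at some point. The fiber over this point has finitely many components, and for every fibration transverse to $\pi_i$ one of them is horizontal. There are infinitely many pairwise transverse fibrations, so a single component is horizontal for two of them.

We carry out the construction of $L$ for $\pi_1,\pi_2,\pi_3$ together with these auxiliary fibrations. By Lemma~\ref{power}, the functions $j_1,j_2,j_3$ lie in $\bigcap_eL^{p^e}$. This field is perfect and separably closed, hence algebraically closed, and it contains $k$. By Lemma~\ref{ultra} it does not contain $K(X)$, which has transcendence degree three over $k$. So $j_1,j_2,j_3$ are algebraically dependent over $k$.

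By transversality $j_1$ and $j_2$ are algebraically independent over $\K$. Thus there is a unique irreducible relation $P(j_1,j_2,j_3)=0$ over $\K$, up to a scalar, and we normalize one coefficient to be $1$. We have shown that $P$ has coefficients in $k=k_\alpha$. Since $\alpha$ was arbitrary, its coefficients lie in $\F$. Finally, the function $j\circ\pi_\gamma$ depends only on the fibers of $\pi_\gamma$. It follows that $\F(j\circ\pi_\gamma:\gamma\in\Gamma)$ is a field of constants for $\Gamma$.
\end{proof}

\subsection{Constant $j$-invariant}
Now assume that $j\in\K$. Let $E_0$ be an elliptic curve over $\K$ with this invariant, taken over $\F$ if $j\in\F$. An isomorphism $E\cong E_0$ over $\K(B)^\sep$ sends $\sigma$ to a point which is not constant, since its height is positive. Its image in $E_0/\Aut(E_0)\cong\P^1$ is a non-constant function $u\in\K(B)$. Put $u_\gamma=u\circ\pi_\gamma$. Outside finitely many fibers, $u_\gamma$ sends the points of $\mathcal P$ to images of torsion points.

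\begin{proof}[Proof of Proposition~\ref{constants} when $j\in\F$]
Any finite set of the functions $u_\gamma$ takes values in $\F$ on a dense subset of $X$. The closure of the image of $X$ under these functions is therefore defined over $\F$, and it has dimension at most two. So $\F(u_\gamma:\gamma\in\Gamma)$ is a field of constants for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{abelian}]
Here $E_0$ has endomorphism ring $\Z$ and is not isogenous to a curve over $\F$. By the Manin--Mumford theorem in positive characteristic \cite{Sca,PR}, an irreducible subvariety of a power of $E_0$ with dense torsion points is a torsion translate of an abelian subvariety.

Choose $P_\gamma\in E_0(\K(X)^\sep)$ above $u_\gamma$; it is unique up to sign. For a finite set $S\subset\Gamma$, the locus $V_S\subset E_0^S$ of $(P_\gamma)_{\gamma\in S}$ over $\K$ has dense torsion points and dimension at most two. So it is such a translate. If $P_1,P_2$ come from two transverse fibrations, they are algebraically independent, and every $P_\gamma$ satisfies a relation
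\begin{equation}\label{linear}
cP_\gamma=aP_1+bP_2,\qquad a,b,c\in\Z,\quad c\ne0.
\end{equation}
The $P_\gamma$ therefore span a plane over $\Q$, and they lie on infinitely many different lines of it. An element of the Galois group of $\K(X)$ multiplies each $P_\gamma$ by a sign, so it acts on this plane by a scalar and all the signs agree. Hence the field $\mathcal F=\K(X)(P_\gamma:\gamma\in\Gamma)$ has degree at most two over $\K(X)$.

Its subfield $\K(P_\gamma:\gamma\in\Gamma)$ is finitely generated, so it is the function field of some $A_0=V_S$. Taking a torsion point as origin makes $A_0$ an abelian surface isogenous to $E_0^2$. Let $\widetilde\Gamma$ be the group of all extensions of elements of $\Gamma$ to $\mathcal F$. It surjects onto $\Gamma$ and permutes the points $\pm P_\gamma$. So it acts birationally, hence regularly, on $A_0$. By \eqref{linear} it preserves the set of torsion points. It also acts on the normalization $A$ of $A_0$ in $\mathcal F$. We claim that $A$ is an abelian surface.

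Let $A_1$ be the normalization of $A_0$ in the separable closure of $\K(A_0)$ in $\mathcal F$. The branch divisor of $A_1\to A_0$ is invariant, and effective divisors on $A_0$ are nef. So it is empty by Lemma~\ref{basic}(2). By purity $A_1\to A_0$ is \'etale, and $A_1$ is an abelian surface.

Thus $\mathcal F\subset\K(A_1)^{1/p^e}$ for some $e$, and the field on the right is a $\widetilde\Gamma$-stable function field of an abelian surface. Choose an abelian surface $A'$ whose function field is a $\widetilde\Gamma$-stable purely inseparable extension of $\mathcal F$ of the least possible degree. Suppose this degree is not one. Then $\mathcal F'=\K(A')^p\mathcal F$ is a proper $\widetilde\Gamma$-stable subfield of $\K(A')$. By minimality it is not $\K(A')^p$, so it has index $p$.

The derivations which vanish on $\mathcal F'$ then form an invariant saturated invertible subsheaf $\mathcal L\subset T_{A'}\cong\mathcal O^2$. Its dual has two sections without a common curve of zeros, so it is nef. By Lemma~\ref{basic}(2) it is numerically trivial, hence trivial. So $\mathcal L$ is spanned by a translation invariant vector field $\partial$, and $\partial^p$ is a constant multiple of $\partial$. This shows that $\mathcal F'$ is the function field of the quotient of $A'$ by a subgroup scheme of order $p$, contrary to minimality. The claim follows.

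With an origin chosen above a torsion point, $\widetilde\Gamma$ acts on $A$ by group automorphisms followed by torsion translations. If $\mathcal F\ne\K(X)$, the covering involution has linear part $-1$. Moving the origin to one of its fixed points, which are torsion, makes $X$ birational to $A/\{\pm1\}$.
\end{proof}

\subsection{Descent}
\begin{proof}[Proof of Proposition~\ref{descent}]
Let $F$ be a field of constants for $\Gamma$, and replace it by its algebraic closure in $\K(X)$. The fields $F$ and $\K$ are algebraically independent over the algebraically closed field $\F$, hence linearly disjoint. So $F$ is finitely generated, and $\K(X)$ is finite over $\K F$. We first construct a model of $F$ by prescribing its curves, in the spirit of \cite{CC}.

Let $\mathcal V'$ be the set of restrictions to $\K F$, up to scaling, of the valuations $\ord_C$ of the non-periodic curves $C\subset X$. The group $\Gamma$ acts on $\mathcal V'$ with infinite orbits. For any smooth projective model $W$ of $F$, the set $\mathcal V'$ and the set of curves on $W_\K$ differ by finitely many elements. In particular, each element of $\mathcal V'$ has a translate which is a curve on $W_\K$. Such a curve either comes from $W$ or dominates $W$. Hence each element of $\mathcal V'$ either is the base change of a divisorial valuation of $F$, or is trivial on $F$. Let $\mathcal V$ be the $\Gamma$-stable set of those of the first kind.

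Blow up $W$ so that all elements of $\mathcal V$ are curves on $W$, and let $Z_1,\dots,Z_r$ be the remaining curves on $W$. Choose a birational morphism $\epsilon:\widetilde X\to X$ such that $\rho:\widetilde X\to W_\K$ is a morphism. By the preceding paragraph, the strict transform of a non-periodic curve does not map into any $Z_i$. So every component of $\rho^*Z_i$ is orthogonal to $\epsilon^*D$, where $D$ is the class of Lemma~\ref{basic}. Thus the $Z_i$ are orthogonal to the nef and big class $\rho_*\epsilon^*D$, and their intersection matrix is negative definite.

Over $\F$, such a configuration can be contracted to give a normal projective surface $X_0$ \cite[Theorem 2.9]{Art}. The curves on $X_0$ are exactly the elements of $\mathcal V$. So no element of $\Gamma$ contracts a curve of $X_0$, and by Zariski's Main Theorem $\Gamma$ acts by automorphisms. The periodic curves on $X_{0,\K}$ form a finite set stable under $\Aut(\K/\F)$, so they are defined over $\F$. Since $\mathcal V$ has no finite orbit, there are none.

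It remains to show that $\K(X)/\K F$ is purely inseparable. Let $Y$ be the normalization of $X_{0,\K}$ in the maximal separable subextension. Its branch locus is invariant, so it contains no curve. By purity, $Y$ is \'etale over $U_\K$, where $U$ is the smooth locus of $X_0$. Spread this cover out to a finite \'etale cover of $U\times S$, with $S$ a variety over $\F$, and let $Y_0\to U$ be a closed fiber.

Choose a smooth projective curve $C\subset U$ which is ample on $X_0$. Since $C$ is proper, the restrictions of $Y$ and $Y_{0,\K}$ to $C_\K$ are isomorphic \cite[X, 1.7 and 1.8]{SGA1}. The preimage of $C_\K$ in any connected normal finite cover of $X_{0,\K}$ is ample, hence connected. So $\pi_1(C_\K)\to\pi_1(U_\K)$ is surjective, and the isomorphism extends over $U_\K$. Thus $\K(Y)=\K\,\F(Y_0)$, with $\F(Y_0)$ algebraic over $F$. As $F$ is algebraically closed in $\K(X)$, we get $\K(Y)=\K F$.
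\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Rigidity of common periodic points}\label{dynamics}

A point with finite orbit is periodic for every element of the group. So Theorem~\ref{pairs} follows from Theorem~\ref{main} and the next result.

\begin{theorem}\label{rigidity}
Let $\Gamma\subset\Aut(X)$ be generated by loxodromic elements $f_1,\dots,f_r$ whose common periodic points are Zariski dense. If $\Gamma$ contains a parabolic element, then its finite orbits are Zariski dense.
\end{theorem}

Let $K_0$ be a finitely generated field of definition for $X$, the $f_i$, and the fibration $\pi:X\to B$ of a parabolic element $g$. The common fixed loci of the powers of the $f_i$ are defined over $K_0$. So we may assume that $\K=\ol K_0$, and choose a generic sequence $(x_n)$ of common periodic points. We may also assume that $K_0$ is infinite.

For each of the finitely many indices $\alpha$, the field $K=K_0k_\alpha$ is a function field in one variable with algebraic closure $\K$, so Section~\ref{heights} applies to it. Together these heights have the Northcott property: over a fixed finite extension of $K_0$, only finitely many points have bounded ample height for all $\alpha$. Indeed, the coefficients of the minimal polynomials of their coordinates over $\F_p(t_\alpha:\alpha)$ have bounded degree in each variable.

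\subsection{An invariant limit of heights}
Fix $\alpha$. We use the canonical heights of Silverman \cite{Sil} and Kawaguchi \cite{Kaw} in the following form.

\begin{lemma}\label{canonical}
For each $f=f_i$ there is a nef class $\ol L_f$ such that $L_f^2>0$ and $h_{\ol L_f}$ vanishes at the periodic points of $f$. The class $L_f$ does not depend on $\alpha$.
\end{lemma}

\begin{proof}
The space $V=\Pic(X_{K_0})_\R$ has finite dimension. The eigenvalues of $f^*$ on its numerically trivial part have absolute value at most $\lambda^{1/2}$ \cite{KS}. So $\lambda$ is a simple dominant eigenvalue on $V$, and for an ample $A$ the classes $A_n=\lambda^{-n}(f^n)^*A$ converge.

Choose a linear map $s$ lifting $V$ to model classes, with $s(A)$ nef. Then $\psi(v)=f^*s(v)-s(f^*v)$ is a metric on the trivial bundle, which we can take to be linear in $v$ and supported on a fixed finite set of places. We have
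\[\lambda^{-n}(f^n)^*s(A)=s(A_n)+\sum_{m=0}^{n-1}\lambda^{-m-1}(f^m)^*\psi(A_{n-1-m}).\]
Pullback preserves the supremum norm, so these nef model classes converge. The limit lies over a positive multiple of $D^+$, and its height vanishes at periodic points. Add to it the corresponding class for $f^{-1}$.
\end{proof}

By Lemma~\ref{equi}, for every integrable $\ol N$ the limit
\[\phi(\ol N)=\lim_nh_{\ol N}(x_n)\]
exists and equals $\ol L_f^2\cdot\ol N/L_f^2$ for each $f=f_i$. The same lemma applies to the sequence $(f(x_n))$, so $\phi(f^*\ol N)=\phi(\ol N)$. Thus $\phi$ is $\Gamma$-invariant.

Let $\mathcal N$ be the set of nef classes $\ol L$ with $L^2>0$ and $\phi(\ol L)=0$. It contains the $\ol L_{f_i}$, and it is stable under sums and under $\Gamma$.

\begin{lemma}\label{curves}
For every curve $Y\subset X$ there is a number $c(Y)$ such that
\[\ol L\cdot\ol L'\cdot Y=c(Y)\,(L\cdot L')\qquad\text{for all }\ol L,\ol L'\in\mathcal N.\]
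\end{lemma}

\begin{proof}
Extend $K$ so that $Y$ is defined over it. Applying Lemma~\ref{equi} to $\ol L$, $\ol L'$ and their sum gives
\[\ol L\cdot\ol L'\cdot\ol N=(L\cdot L')\,\phi(\ol N).\]
Let $\ol N$ range over the model metrics on the trivial bundle, which are dense in the continuous functions at each place. It follows that the measure $c_1(\ol L)_vc_1(\ol L')_v/(L\cdot L')$ does not depend on $\ol L$ and $\ol L'$. Now use \eqref{induction}.
\end{proof}

\subsection{Intersections of torsion fibers}
\begin{proof}[Proof of Theorem~\ref{rigidity}]
We first check that $g$ acts on $B$ with finite order. If not, a power $g'$ of $g$ acts as translation by a non-torsion point $a$, either of $\mathbb G_m\subset B$ or of an elliptic curve $B$. By the Northcott property, the multiples of $a$ have unbounded height for some $\alpha$. The heights of the points $\pi(x_n)$ are bounded. So for an ample model class $\ol H$ on $B$, the numbers $\phi((g'^m)^*\pi^*\ol H)$ are unbounded. This contradicts the invariance of $\phi$.

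Let $\tau_1$ be the translation given by Lemma~\ref{parabolic}, and let $\tau_2$ be a conjugate of it in $\Gamma$ whose fibration is transverse. Call a smooth fiber $Y_i$ of the $i$-th fibration a \emph{torsion fiber} if $\tau_i$ has finite order on it. There are infinitely many for each $i$. So the union $\mathcal Q$ of the sets $Y_1\cap Y_2$, over all pairs of torsion fibers, is Zariski dense.

Fix $\alpha$, a point $x\in Y_1\cap Y_2$, and $\ol L\in\mathcal N$. Let $m$ tend to infinity through integers such that $\tau_i^m$ is the identity on $Y_i$ for $i=1,2$. Lemma~\ref{curves} gives
\[c(Y_2)\,\big(L\cdot(\tau_2^m)^*L\big)=\ol L\cdot(\tau_2^m)^*\ol L\cdot Y_2=\ol L^2\cdot Y_2=c(Y_2)\,L^2.\]
Since $\tau_2$ is parabolic and $L^2>0$, the numbers $L\cdot(\tau_2^m)^*L$ are unbounded. Hence $c(Y_2)=0$.

For any $\ol L'\in\mathcal N$, the restriction of $(L\cdot Y_2)\ol L'-(L'\cdot Y_2)\ol L$ to $Y_2$ therefore satisfies the hypotheses of Lemma~\ref{hodge}. So
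\[(L\cdot Y_2)\,h_{\ol L'}(x)=(L'\cdot Y_2)\,h_{\ol L}(x).\]
Take $\ol L'=(\tau_1^m)^*\ol L$. The left side does not depend on $m$, because $\tau_1^m(x)=x$. On the other hand $L'\cdot Y_2$ is unbounded, because $L'\cdot Y_1$ is constant and $(Y_1+Y_2)^2>0$. Thus $h_{\ol L}(x)=0$.

Since $\mathcal N$ is $\Gamma$-stable, the height attached to $\ol L_{f_1}$ vanishes on the whole orbit of $x$, and this holds for every $\alpha$. Write $L_{f_1}$ as an ample class plus an effective divisor $\Delta$. The orbit of $x$ is defined over $K_0(x)$, so by the Northcott property only finitely many of its points lie outside the support $|\Delta|$.

The invariant closed set $Z=\bigcap_{\gamma\in\Gamma}\gamma^{-1}|\Delta|$ is already the intersection over a finite set $S\subset\Gamma$. If $x\notin Z$, then every point of its orbit is moved outside $|\Delta|$ by an element of $S$, so the orbit is finite. Hence every point of the dense set $\mathcal Q\setminus Z$ has a finite orbit.
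\end{proof}

\section{Related results and further questions}\label{future}

\subsection{K3 surfaces}
\begin{proof}[Proof of Corollary~\ref{k3}]
If $(X,\Gamma)$ is defined over a finite field, all points of $X(\F)$ have finite orbit. Conversely, suppose that there are infinitely many finite orbits. There is no periodic curve, since the sum over its orbit would be a nonzero fixed class. So the finite orbits are dense, and Theorem~\ref{main} applies.

An equivariant birational map between normal projective surfaces without periodic curves contracts no curve in either direction, so it is an isomorphism. The surfaces $A$ and $A/\{\pm1\}$ have no periodic curve, by Lemma~\ref{basic}(2). The first is abelian and the second is singular, so case (1) does not occur.

By Propositions~\ref{constants} and~\ref{abelian}, we are therefore in the situation of Proposition~\ref{descent}. Put $F=\F(X_0)$. It is algebraically closed in $\K(X)$, so $F\not\subset\K(X)^p$. If $\K F\ne\K(X)$, then $\K(X)^pF$ is an invariant subfield of index $p$. It defines an invariant invertible subsheaf of $T_X$, whose class is fixed by $\Gamma$ and hence trivial. This gives a nonzero vector field on $X$, and a K3 surface has none \cite{RS}. So $X\dashrightarrow X_{0,\K}$ is birational, hence an isomorphism. As $\Gamma$ is finitely generated, the pair descends to a finite field.
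\end{proof}

For example, let $p$ be odd, and let $X\subset(\P^1)^3$ be a smooth surface of degree $(2,2,2)$ and Picard number three which cannot be defined over $\F$. Let $s_1,s_2,s_3$ be the involutions of its three projections to $(\P^1)^2$. The elements $f=s_1s_2s_3$ and $g=s_3s_1s_2$ are loxodromic, with third eigenvalue $-1$, and $fg=(s_1s_2)^2$ is parabolic. Hence $\langle f,g\rangle$ has only finitely many finite orbits, and the common periodic points of $f$ and $g$ are not Zariski dense.

\subsection{Inseparability, and groups without parabolic elements}
The inseparable map in Theorem~\ref{main}(2) is needed. Let $E$ be a supersingular elliptic curve, and let $X=E^2/\alpha_p$ for a subgroup $\alpha_p$ of transcendental slope. This surface cannot be defined over $\F$ \cite{MB}. The principal congruence subgroup of level $p$ in $\mathrm{SL}_2(\Z)$ acts on it with dense finite orbits, and case (1) does not apply. Here the map in case (2) is the isogeny $X\to(E^{(p)})^2$.

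We do not know whether the hypothesis of a parabolic element can be dropped, once case (1) is enlarged to allow all finite quotients of abelian surfaces. The invariance of $\phi$, Lemma~\ref{curves} and the proof of Proposition~\ref{descent} do not use it. The fibrations are needed to produce curves with $c(Y)=0$, and to provide the supersingular fibers in Lemma~\ref{power}.

\end{document}
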